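\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\rG}{\mathrm G}
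\newcommand{\nb}{\overline{\nabla}}
\newcommand{\nh}{\widehat{\nabla}}

\begin{document}

\title{A Berger theorem for the extrinsic geometry\\ of calibrated submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karigiannis and Mart\'in-Merch\'an proved that a parallel, compliant calibration constrains the second fundamental form and the induced connections of its calibrated submanifolds. We replace compliancy by a weaker condition, which involves no group and no transitivity, and we strengthen the conclusion to a classification. Along a calibrated submanifold the ambient tangent bundle splits into parallel summands, each of which is totally geodesic, complex, special Lagrangian, associative, coassociative, or Cayley. In Euclidean space the submanifold is locally a product of these types, and the converse holds.

Some hypothesis on the calibration is necessary. We find exactly the dimensions in which the original identities hold for every parallel calibration. We also construct a calibration on $\R^{14}$, with a transitive symmetry group on its calibrated planes, and a calibrated cone whose second fundamental form generates $\so(14)$. For this cone the identities cannot be restored by changing the calibration.
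\end{abstract}

\tableofcontents

\section{Introduction}

Let $L^k$ be a submanifold of a Riemannian manifold $(M^n,g)$. On the bundle $E=TM|_L=TL\oplus NL$, the Levi-Civita connection decomposes as $\nb=\nh+B$. Here $\nh$ is the sum of the tangent and normal connections, and $B$ is the second fundamental form, regarded as an $\so(E)$-valued $1$-form. Suppose that $M$ has a torsion-free $\rG$-structure and that $L$ is calibrated by one of its defining forms $\alpha$. Karigiannis and Mart\'in-Merch\'an assume that $\rG$ is transitive on the calibrated planes, with stabilizer $\mathrm H$, and that $\alpha$ satisfies a Lie-algebraic condition called \emph{compliancy}. Their main theorem \cite[Theorem 3.5]{KM} states that $\nh$ then preserves the defining forms, and that
\begin{equation}\label{eq:KM}
\hol(\nh)\subset\fh \qquad\text{and}\qquad B_u\in\fg\quad\text{for all } u\in TL.
\end{equation}
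They verify compliancy for the K\"ahler, special Lagrangian, associative, coassociative, and Cayley calibrations.

We show that these five examples account for all the extrinsic curvature that can occur. Our hypothesis, \emph{weak compliancy}, asks only that each connected component of the set of calibrated planes be invariant under reflection in its own members. It holds for compliant calibrations, for all calibrations of degree or codegree at most two, and for all calibrations obtained by squaring spinors. Let $\fb$ be the Lie algebra generated by the $B_u$ and their parallel translates. In Theorem~\ref{thm:main} we prove that, if $\alpha$ is parallel and weakly compliant, then on the universal cover of $L$ there are splittings
\[
E=E_0\oplus E_1\oplus\dots\oplus E_r,\qquad \fb=\fb_1\oplus\dots\oplus\fb_r,\qquad \fb_i\in\{\su(m),\ \fsp(m),\ \fg_2,\ \spin(7)\},
\]
parallel for both connections. The form $B$ vanishes on $E_0$, and each other $E_i$ carries one of the five geometries. No splitting of $M$ is assumed. When $\alpha$ is as in \cite{KM}, we have $\fb\subset\fg$ and we recover \eqref{eq:KM}.

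The conclusion is exact. Theorem~\ref{thm:equiv} shows that a submanifold has such a splitting if and only if some $k$-form along $L$, restricting to the volume form, is preserved by both $\nh$ and $B$. Another equivalent condition is that $\fb$ annihilate a spinor. In $\R^n$ we obtain a classification of the submanifolds calibrated by weakly compliant calibrations (Corollary~\ref{cor:euclid}).

One would like to remove the hypothesis on $\alpha$ altogether, perhaps at the cost of replacing $\alpha$ by another calibration of the same submanifold. In Section~\ref{sec:sharp} we show that this is impossible. The identities $\nh\alpha=0$ and $B_u\diamond\alpha=0$ hold for all parallel calibrations exactly when $\min(k,n-k)\le2$ or $(k,n)=(3,6)$. Moreover, there is a calibrated cone in $\R^{14}$ that satisfies every hypothesis of \cite{KM} except compliancy and has $\fb=\so(14)$.

The key observation is that a second fundamental form is a \emph{weak curvature tensor} in the sense of Lorentzian holonomy theory, and that its Ricci trace is the mean curvature. We can therefore apply the classification theorems of Leistner \cite{Le} and Galaev \cite{Ga}, which are the substantial results we use without proof. Besides \cite{KM}, the closest earlier work is that of Robles \cite{Ro}, who proved that critical submanifolds of a parallel calibration with nonzero critical value are minimal, and of Landsberg \cite{La}, who studied first order systems that imply minimality. The construction of calibrations from spinors goes back to Dadok and Harvey \cite{DH}.

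\textbf{Notation and conventions.} Throughout, $V$ is an $n$-dimensional Euclidean space, $0<k<n$, and $\so(V)=\Lambda^2V$. For a subspace $W$, we write $\phi_W$ for the reflection equal to $1$ on $W$ and $-1$ on $W^\perp$. Oriented $k$-planes are identified with unit simple $k$-vectors. For $X\in\so(V)$ and a form $\beta$, we put
\[
(X\diamond\beta)(v_1,\dots,v_p)=\sum_i\beta(v_1,\dots,Xv_i,\dots,v_p).
\]
The component of $\beta$ in $\Lambda^pW\otimes\Lambda^qW^\perp$ is $\beta^{p,q}$. Submanifolds are immersed, connected, and oriented. Standard facts about the five calibrations are taken from \cite{HL}.

\section{Weakly compliant calibrations and weak curvature tensors}

This section is linear algebra. We introduce our hypothesis on the calibration, and then classify the Lie algebras generated by traceless second fundamental forms.

\subsection{Weakly compliant calibrations}

Let $\alpha\in\Lambda^kV^*$ be a calibration, and let $\Gr_\alpha$ be the compact set of oriented planes that it calibrates. Each $W\in\Gr_\alpha$ is a critical point of $\alpha$ on the Grassmannian, so $\alpha^{k-1,1}=0$ with respect to $W$. This is the \emph{first cousin principle}.

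In \cite{KM}, the group $\rG\subset\mathrm{SO}(V)$ is the stabilizer of finitely many forms $\alpha_0=\alpha,\alpha_1,\dots,\alpha_N$, and is assumed transitive on $\Gr_\alpha$. The calibration is \emph{compliant} if $\fg$ is the sum of its intersections with $\Lambda^2W\oplus\Lambda^2W^\perp$ and $W\otimes W^\perp$ for $W\in\Gr_\alpha$. Equivalently, $\phi_W$ normalizes $\fg$ \cite[Theorem 2.14]{KM}. On a manifold, $\alpha$ is \emph{parallel-compliant} if in addition all the $\alpha_j$ are parallel.

\begin{defn}
For $W\in\Gr_\alpha$, let $C_W$ be its connected component in $\Gr_\alpha$. We call $\alpha$ \emph{weakly compliant} if $\phi_W(C_W)=C_W$ for every $W\in\Gr_\alpha$.
\end{defn}

Since $\phi_W$ is an involution fixing $W$, it is enough to check that $\phi_W(C_W)\subset\Gr_\alpha$.

Identify $\Lambda^*V$ with the Clifford algebra $\Cl(V)$. Let $s,s'$ be unit vectors in a real Clifford module on which the unit vectors of $V$ act orthogonally. The form $\alpha(\eta)=\langle\eta s,s'\rangle$ is at most $1$ on unit simple $k$-vectors, with equality exactly when $\eta s=s'$. If equality is attained, we call $\alpha$ a \emph{spinorial} calibration. If $\zeta$ represents the $k$-plane $W$, then conjugation by $\zeta$ acts on $V$ as $(-1)^{k-1}\phi_W$. It therefore acts as $\phi_W$ on both $\Lambda^2V$ and $\Lambda^kV$.

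\begin{prop}\label{prop:examples}
A calibration $\alpha$ is weakly compliant in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha$ is compliant;
\item[(b)] each component of $\Gr_\alpha$ is a totally geodesic submanifold of the oriented Grassmannian;
\item[(c)] $\min(k,n-k)\le2$;
\item[(d)] $\alpha$ is spinorial.
\end{enumerate}
\end{prop}
\begin{proof}
In case (a), $C_W$ is the orbit of $W$ under the identity component $\rG^0$, which $\phi_W$ normalizes. In case (b), every point of $C_W$ lies on a complete geodesic of $C_W$ through $W$, and $\phi_W$ reverses such geodesics. In case (c), the first cousin principle gives $\alpha=\alpha^{k,0}+\alpha^{k-2,2}$, so $\phi_W^*\alpha=\alpha$.

In case (d), suppose $\zeta s=\eta s=s'$. Since $\zeta^2=\eta^2=\pm1$, we have $\zeta^{-1}s=\eta^{-1}s$. Hence $\zeta\eta\zeta^{-1}s=\zeta s=s'$, so the reflection of $\eta$ in $\zeta$ is calibrated.
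\end{proof}

The new condition is strictly weaker than compliancy. For example, the sum of the associative form on $\R^7$ and the volume form on $\R^3$ satisfies (b) on $\R^{10}$. Its calibrated planes form the associative Grassmannian together with an isolated point, so no group is transitive on them.

\subsection{Weak curvature tensors}

Let $\ff\subset\so(V)$ be a subalgebra. A \emph{weak curvature tensor} is a linear map $P\colon V\to\ff$ such that
\begin{equation}\label{eq:bianchi}
\langle P(x)y,z\rangle+\langle P(y)z,x\rangle+\langle P(z)x,y\rangle=0\qquad\text{for all }x,y,z\in V.
\end{equation}
Let $\cP_0(\ff)$ be the space of those with $\sum_aP(e_a)e_a=0$, where $\{e_a\}$ is an orthonormal basis. Let $\ff'$ be the span of all values of all elements of $\cP_0(\ff)$. The space $\cP_0(\ff)$ is an $\ff$-module under $(X\cdot P)(v)=[X,P(v)]-P(Xv)$. Hence $\ff'$ is an ideal of $\ff$, and $(\ff')'=\ff'$.

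\begin{thm}[Leistner \cite{Le}, Galaev \cite{Ga}]\label{thm:LG}
Let $\ff\subset\so(V)$ be nonzero and irreducible, with $\ff=\ff'$. Then $\ff$ is one of
\begin{equation}\label{eq:list}
\so(n)\ \ (n\ge3),\qquad \su(m)\ \ (m\ge3),\qquad \fsp(m)\ \ (m\ge1),\qquad \fg_2,\qquad \spin(7),
\end{equation}
in its standard representation of dimension $n$, $2m$, $4m$, $7$, or $8$, respectively.
\end{thm}

This combines two results. Leistner proves that an irreducible subalgebra spanned by values of weak curvature tensors is a Riemannian holonomy algebra. For these algebras, \cite[Table 1]{Ga} shows that $\cP_0$ vanishes except for \eqref{eq:list}, $\mathfrak u(m)$, and $\fsp(m)\oplus\fsp(1)$, where $m\ge2$. In the last two cases $\cP_0$ equals $\cP_0(\su(m))$ and $\cP_0(\fsp(m))$, respectively. We write $\su(2)$ as $\fsp(1)$.

The reduction to the irreducible case is standard in that theory. We include it because we need the statement about $P$.

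\begin{lem}\label{lem:split}
Suppose $\ff=\ff'$. There are splittings $V=V_0\oplus V_1\oplus\dots\oplus V_r$ and $\ff=\ff_1\oplus\dots\oplus\ff_r$, orthogonal and unique up to order, such that $\ff V_0=0$ and each $\ff_i\subset\so(V_i)$ is in the list \eqref{eq:list}. Every $P\in\cP_0(\ff)$ satisfies $P(V_0)=0$ and $P(V_i)\subset\ff_i$.
\end{lem}
\begin{proof}
Let $V_0$ be the subspace annihilated by $\ff$, and split its complement orthogonally into irreducible modules $V_i$. If $x\in V_i$ and $y,z\in V_j$ with $j\neq i$, the last two terms of \eqref{eq:bianchi} vanish. Thus $P(x)$ acts trivially on $V_j$. It follows that $P(V_0)=0$ and $P(V_i)\subset\ff_i:=\ff\cap\so(V_i)$.

The trace of $P|_{V_i}$ is the $V_i$-component of the trace of $P$, so it vanishes. Therefore $\ff=\bigoplus\ff_i$ and $\ff_i=\ff_i'$, and Theorem~\ref{thm:LG} applies. The modules $V_1,\dots,V_r$ are pairwise non-isomorphic, which gives uniqueness.
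\end{proof}

\subsection{The algebra generated by second fundamental forms}

Fix $V=W\oplus W^\perp$ and write $\phi=\phi_W$. Given a symmetric bilinear map $A\colon W\times W\to W^\perp$, put $A_u=A(u,\cdot)$ and define
\[
B^A_u(v,\xi)=(-A_u^*\xi,\ A_uv),\qquad P_A(u,\xi)=B^A_u\qquad(u,v\in W,\ \xi\in W^\perp).
\]
With superscripts denoting tangential and normal parts, we have
\[
\langle P_A(x)y,z\rangle=\langle A(x^T,y^T),z^\perp\rangle-\langle A(z^T,x^T),y^\perp\rangle.
\]
The cyclic sum of this expression is zero, and $\sum_aP_A(e_a)e_a=\operatorname{tr}A$. Consequently,
\begin{equation}\label{eq:key}
\text{if $\operatorname{tr}A=0$ and $B^A_u\in\ff$ for all $u\in W$, then $P_A\in\cP_0(\ff)$.}
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|c|l|}\hline
Type of $W$ & $\dim V$ & $\dim W$ & $\ff$ & Structure & $\fh$\\ \hline
complex & $2m$ & $2p$ & $\su(m)$, or $\fsp(p)$ with $m=2p$ & $J$ & $\mathfrak u(p)\oplus\mathfrak u(m-p)$\\ \hline
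special Lagrangian & $2m$ & $m$ & $\su(m)$ & $J,\Upsilon$ & $\so(m)$\\ \hline
associative & $7$ & $3$ & $\fg_2$ & $\varphi$ & $\so(4)$\\ \hline
coassociative & $7$ & $4$ & $\fg_2$ & $\varphi$ & $\so(4)$\\ \hline
Cayley & $8$ & $4$ & $\spin(7)$ & $\Phi$ & $\fsp(1)^{\oplus3}$\\ \hline
\end{tabular}
\caption{The five classical types. Here $\fh$ is the stabilizer algebra of the structure together with $W$.}\label{tab}
\end{table}

\begin{lem}\label{lem:types}
Let $\ff\ne\so(V)$ be in the list \eqref{eq:list}. Suppose that $\phi$ normalizes $\ff$ and that $B^A$ takes values in $\ff$ for some $A\neq0$. Then $(\ff,W)$ is as in Table~\ref{tab}, for a structure that is annihilated by $\ff$ and determined by $(\ff,W)$ up to finitely many choices.
\end{lem}
\begin{proof}
Since $A\neq0$, both $W$ and $W^\perp$ are nonzero.

If $\ff=\su(m)$ with $m\ge3$, its commutant is $\R\oplus\R J$, so $\phi J=\pm J\phi$. With the plus sign, $W$ is complex. With the minus sign, $JW=W^\perp$ and $W$ is Lagrangian. We then normalize the complex volume form by $\Upsilon|_W=\pm\vol_W$.

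If $\ff=\fsp(m)$, conjugation by $\phi$ is an automorphism of the commutant $\mathbb H$ of order at most two. Suppose it is trivial. Then $W$ is quaternionic and $A$ is $\mathbb H$-linear in each variable. For anticommuting complex structures $J,K\in\mathbb H$ we get $JK\,A(u,v)=A(Ju,Kv)=KJ\,A(u,v)$, so $A=0$, a contradiction. (This is the classical argument that quaternionic submanifolds are totally geodesic.) Thus $\phi$ commutes with a complex structure $J\in\mathbb H$, unique up to sign, and anticommutes with those orthogonal to $J$. So $W$ is $J$-complex of half dimension.

If $\ff=\fg_2$, then $\phi$ preserves the line of invariant $3$-forms, so $\sigma=\pm\phi$ lies in $\rG_2$ for one choice of sign. Take a unit vector $\xi$ with $\sigma\xi=-\xi$. The complex structure $v\mapsto\xi\times v$ on $\xi^\perp$ anticommutes with $\sigma$. Hence the fixed space of $\sigma$ has dimension $3$. It is closed under the cross product, so it is associative. Thus $W$ is associative or coassociative.

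If $\ff=\spin(7)$, then similarly $\phi^*\Phi=\pm\Phi$. The symmetric operator on $\Lambda^2V$ defined by $\Phi$ has spectrum $\{3,-1\}$ up to an overall sign, so it is not conjugate to its negative. Hence $\phi^*\Phi=\Phi$, and $\phi$ preserves the triple cross product. For unit vectors $w\in W$ and $\xi\in W^\perp$, the complex structure $v\mapsto w\times\xi\times v$ on $\{w,\xi\}^\perp$ anticommutes with $\phi$. Hence $\dim W=4$. As $W$ is closed under the triple cross product, it is Cayley.

In each case the structure is determined up to signs.
\end{proof}

\begin{prop}\label{prop:algebra}
Let $\mathcal A$ be a set of traceless symmetric maps $W\times W\to W^\perp$, and let $\fb$ be the Lie algebra generated by the $B^A_u$ with $A\in\mathcal A$ and $u\in W$. Then $\fb=\fb'$. The summands $V_i$ and $\fb_i$ of Lemma~\ref{lem:split} have the following properties.
\begin{enumerate}
\item[(a)] $V_i=W_i\oplus N_i$, where $W_i=V_i\cap W$ and $N_i=V_i\cap W^\perp$.
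\item[(b)] Each $A\in\mathcal A$ is a direct sum of traceless maps $A_i\colon W_i\times W_i\to N_i$, with $A_0=0$. For each $i\ge1$, some $A\in\mathcal A$ has $A_i\ne0$.
\item[(c)] For $i\geq1$, either $\fb_i=\so(V_i)$ or $(\fb_i,W_i)$ is as in Table~\ref{tab}.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:key}, the ideal $\fb'$ contains the generators, so $\fb=\fb'$. The reflection $\phi$ conjugates each generator to its negative. It therefore normalizes $\fb$, preserves $V_0$, and permutes $V_1,\dots,V_r$.

Suppose $\phi V_i=V_j$ with $j\ne i$. For $v\in V_i$ we have $P_A(v)=P_A(\phi v)\in\fb_i\cap\fb_j=0$. Then every generator has zero $\fb_i$-component, which is impossible. This proves (a).

Since $A(u,v)=P_A(u)v$ for $u,v\in W$, part (b) follows from $P_A(V_0)=0$, $P_A(V_i)\subset\fb_i$, and $\fb_i\neq0$. Part (c) is Lemma~\ref{lem:types}.
\end{proof}

We call a summand with $\fb_i=\so(V_i)$ \emph{generic}.

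\section{Extrinsic geometry of calibrated submanifolds}

We now apply Proposition~\ref{prop:algebra} along a submanifold, first assuming only minimality. We then prove the main theorem and discuss its converse.

\subsection{The extrinsic algebra of a minimal submanifold}

Let $A$ be the second fundamental form of $L$, so that $B=B^A$, and let $\phi$ be the reflection of $E$ in $TL$. Then $\nh\phi=0$ and $\phi B_u\phi=-B_u$. For a section $\beta$ of $\Lambda^pE^*$ we have
\begin{equation}\label{eq:forms}
\nb_u\beta=\nh_u\beta-B_u\diamond\beta.
\end{equation}
Take a curve in $L$ through $x$ with velocity $u$, and move its tangent planes to $E_x$ by $\nb$-parallel transport. The resulting curve in the Grassmannian of $E_x$ has velocity $B_u\in T_xL\otimes N_xL$. We call it a \emph{Gauss curve}.

The next lemma is a form of the parity argument in \cite{KM}.

\begin{lem}\label{lem:parity}
If $\nb\beta=0$ and $\phi^*\beta=\beta$ along $L$, then $\nh\beta=0$ and $B_u\diamond\beta=0$ for all $u$.
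\end{lem}
\begin{proof}
By \eqref{eq:forms}, $\nh_u\beta=B_u\diamond\beta$. The left side is even under $\phi$ and the right side is odd.
\end{proof}

\begin{defn}
The \emph{extrinsic algebra} $\fb_x\subset\so(E_x)$ is the Lie algebra generated by all $\tau B_u\tau^{-1}$, where $y\in L$, $u\in T_yL$, and $\tau\colon E_y\to E_x$ is $\nh$-parallel transport along a path in $L$.
\end{defn}

Thus $\fb$ is the smallest $\nh$-parallel bundle of subalgebras containing the values of $B$. Since $\nb_uX=\nh_uX+[B_u,X]$, it is also the smallest such $\nb$-parallel bundle. It is normalized by $\phi$, and is unchanged on passing to a cover of $L$.

If $L$ is minimal, Proposition~\ref{prop:algebra} applies to $\fb_x$, with $\mathcal A$ the set of $\nh$-parallel translates of the second fundamental form. The types of the summands do not depend on $x$.

\begin{prop}\label{prop:minimal}
Let $L$ be minimal. On its universal cover there is an orthogonal splitting $E=E_0\oplus\dots\oplus E_r$, parallel for both $\nh$ and $\nb$, with $E_i=T_i\oplus N_i$, $T_i\subset TL$, and $N_i\subset NL$. The algebra $\fb=\fb_1\oplus\dots\oplus\fb_r$ annihilates $E_0$. Each $E_i$ with $i\ge1$ is either generic or carries a structure from Table~\ref{tab}, parallel for both connections, for which $(\fb_i,T_i)$ has the corresponding type.

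If $M=\R^n$, the $E_i$ and their structures are constant, as are $T_0$ and $N_0$. Locally $L=L_0\times\dots\times L_r$, with $L_i\subset E_i$ and $L_0$ open in an affine subspace.
\end{prop}
\begin{proof}
On the universal cover, the holonomy group of $\nh$ is connected and preserves the pair $(\fb_x,T_xL)$. This pair determines the summands and their structures up to finitely many choices, so the holonomy group fixes them. They therefore extend $\nh$-parallelly. They are preserved by $B_u\in\fb$, so they are also $\nb$-parallel. The same applies to $T_0$ and $N_0$.

In $\R^n$, $\nb$-parallel means constant. The projection $L\to E_i$ has constant rank $\dim T_i$, so locally its image is a submanifold $L_i$. Then $L\subset\prod L_i$ locally, and the dimensions agree.
\end{proof}

\begin{defn}
A submanifold is \emph{classical} if it is minimal and has no generic summand.
\end{defn}

\subsection{The main theorem}\label{sec:main}

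We first characterize the submanifolds that satisfy the identities of \cite{KM} for some form.

\begin{thm}\label{thm:equiv}
For a submanifold $L^k$ of any Riemannian manifold, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a section $\beta$ of $\Lambda^kE^*$ with $\beta|_{TL}=\vol_L$, $\nh\beta=0$, and $B_u\diamond\beta=0$ for all $u$.
\item[(b)] $L$ is classical.
\item[(c)] $\fb_x$ annihilates a nonzero spinor. That is, $S_x=\{s\in\Cl(E_x):Xs=0\text{ for all }X\in\fb_x\}$ is nonzero.
\item[(d)] Condition (a) holds with every $\beta_x$ a spinorial calibration.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Minimality follows from the computation of Robles \cite{Ro}. Let $e_1,\dots,e_k$ be an oriented orthonormal basis of $T_xL$, and let $\xi$ be normal. Evaluate $B_{e_i}\diamond\beta=0$ on this basis with $e_i$ replaced by $\xi$, and sum over $i$. The terms in which $B_{e_i}$ acts on $\xi$ sum to $-\langle\operatorname{tr}A,\xi\rangle$. Each remaining term has $\xi$ in slot $i$ and $A(e_i,e_j)$ in slot $j\ne i$, and it cancels the term with $i$ and $j$ exchanged. Hence $\operatorname{tr}A=0$.

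The annihilator of $\beta$ is a $\nh$-parallel bundle of subalgebras containing the values of $B$, so it contains $\fb$. Suppose that $E_i$ is generic. By Proposition~\ref{prop:algebra}(b), there are unit vectors $w\in T_i$ and $\xi\in N_i$. Rotation through $\pi$ in their span lies in $\exp\fb_x$, so it preserves $\beta_x$. But it maps $T_xL$ to itself with reversed orientation, a contradiction.

(b)$\Rightarrow$(c). Each of $\su(m)$, $\fsp(m)$, $\fg_2$, and $\spin(7)$ annihilates a nonzero spinor \cite{Wa}. Irreducible Clifford modules occur as left ideals, so there are nonzero $s_i\in\Cl((E_i)_x)$ with $\fb_is_i=0$. Their product is nonzero. It lies in $S_x$, because $\fb_i$ commutes with $\Cl((E_j)_x)$ for $j\ne i$. If $r=0$, take $s=1$.

(c)$\Rightarrow$(d). Give $\Cl(E_x)$ the inner product of $\Lambda^*E_x$. Let $s_1,\dots,s_d$ be an orthonormal basis of $S_x$, let $\zeta$ represent $T_xL$, and set
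\[
\beta_x(\eta)=\frac1d\sum_{a=1}^d\langle\eta s_a,\zeta s_a\rangle .
\]
This is a spinorial calibration, for the module $\Cl(E_x)^{\oplus d}$, and $\beta_x(\zeta)=1$. It depends only on the metric, $\zeta$, and $\fb_x$. These are preserved by $\nh$-parallel transport, so $\nh\beta=0$.

Conjugation by $\zeta$ acts on $\Lambda^2E_x$ as $\phi$, so it preserves $\fb_x$. Hence $\zeta S_x=S_x$. An element $X\in\fb_x$ acts on $\Lambda^kE_x$ as a multiple of the Clifford commutator, and left multiplication by $X$ is skew-adjoint. Since
\[
\langle(X\eta-\eta X)s_a,\zeta s_a\rangle=-\langle\eta s_a,X\zeta s_a\rangle=0,
\]
we get $X\diamond\beta_x=0$. In particular $B_u\diamond\beta=0$.

The implication (d)$\Rightarrow$(a) is immediate.
\end{proof}

The equivalence of (b) and (c) gives a spinorial explanation of minimality, of the kind asked for in \cite[Remark 3.17]{KM}.

\begin{thm}[Main theorem]\label{thm:main}
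Let $\alpha$ be a parallel, weakly compliant calibration on $M$, and let $L$ be an $\alpha$-calibrated submanifold. Then $L$ is classical, and all the conditions of Theorem~\ref{thm:equiv} hold.

Thus, on the universal cover of $L$, the bundle $E$ splits into parallel summands $E_0,\dots,E_r$. The form $B$ vanishes on $E_0$, and each other summand is complex, special Lagrangian, associative, coassociative, or Cayley. With $(\fb_i,\fh_i)$ given by the columns $(\ff,\fh)$ of Table~\ref{tab}, we have
\begin{equation}\label{eq:main}
\hol(\nh)\subset\so(T_0)\oplus\so(N_0)\oplus\fh_1\oplus\dots\oplus\fh_r,\qquad B_u\in\fb=\fb_1\oplus\dots\oplus\fb_r.
\end{equation}
If $\alpha$ is parallel-compliant, then moreover $\fb\subset\fg$ and $\nh\alpha_j=0$ for all $j$, so that \eqref{eq:KM} holds.
\end{thm}
\begin{proof}
Let $C_x$ be the component of $\Gr_{\alpha_x}$ containing $T_xL$. Let $K_x\subset\mathrm O(E_x)$ be the compact group of isometries preserving $C_x$. Weak compliancy says that $\phi_x\in K_x$. Using the Haar probability measure, define
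\[
\beta_x=\int_{K_x}\rho^*\alpha_x\,d\rho .
\]
Then $\beta|_{TL}=\vol_L$ and $\phi^*\beta=\beta$.

Let $\bar\tau$ be $\nb$-parallel transport along a path in $L$ from $y$ to $x$. It carries $\alpha_y$ to $\alpha_x$. The associated Gauss curve joins $\bar\tau(T_yL)$ to $T_xL$ inside $\Gr_{\alpha_x}$, so $\bar\tau(C_y)=C_x$. Hence $\bar\tau$ carries $K_y$ to $K_x$ and $\beta_y$ to $\beta_x$. Thus $\beta$ is smooth and $\nb\beta=0$.

By Lemma~\ref{lem:parity}, $\beta$ satisfies Theorem~\ref{thm:equiv}(a). So $L$ is classical, and Proposition~\ref{prop:minimal} gives the splitting. Since $\nh$ preserves each $T_i$, each $N_i$, and each structure, we obtain \eqref{eq:main}.

Now suppose $\alpha$ is parallel-compliant. The Gauss curves lie in $C_x=\rG_x^0\cdot T_xL$, so $B_u$ lies in the projection of $\fg_x$ to $T_xL\otimes N_xL$. By compliancy, this projection is contained in $\fg_x$. The bundle $\fg$ is $\nb$-parallel, so $\fb\subset\fg$. Finally, \eqref{eq:forms} gives $\nh\alpha_j=0$.
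\end{proof}

The classification also shows that most compliant calibrations are rigid.

\begin{cor}
Let $\alpha$ be parallel-compliant, with $\fg$ irreducible. If some calibrated submanifold is not totally geodesic, then $\fg$ has an irreducible ideal equal to $\su(m)$, $\fsp(m)$, $\fg_2$, or $\spin(7)$, and the calibrated planes are of one of the five types in Table~\ref{tab}.
\end{cor}
\begin{proof}
Choose a point where $A\neq0$. By \eqref{eq:key}, the ideal $\fg'$ contains the values of $B$, so it is nonzero. The connected group $\rG^0$ normalizes $\fg'$, and hence preserves each summand in Lemma~\ref{lem:split}. By irreducibility, $\fg'$ is in the list \eqref{eq:list}. It is not $\so(n)$, because it annihilates $\alpha$. The reflection $\phi$ normalizes $\fg$ and therefore $\fg'$. Now apply Lemma~\ref{lem:types} and the transitivity of $\rG$.
\end{proof}

\subsection{Converses}

\begin{cor}\label{cor:euclid}
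For a submanifold $L$ of $\R^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is calibrated by a constant, weakly compliant calibration.
\item[(b)] $L$ is calibrated by a constant, spinorial calibration.
\item[(c)] There are an orthogonal splitting $\R^n=V_0\oplus\dots\oplus V_r$ and K\"ahler, special Lagrangian, associative, coassociative, or Cayley calibrations $\gamma_i$ on $V_i$ for $i\ge1$, such that $L$ is locally the product of an affine subspace of $V_0$ with $\gamma_i$-calibrated submanifolds of the $V_i$.
\end{enumerate}
\end{cor}
\begin{proof}
Proposition~\ref{prop:examples} gives (b)$\Rightarrow$(a). Theorem~\ref{thm:main} and Proposition~\ref{prop:minimal} give (a)$\Rightarrow$(c).

Assume (c), and let $T_0$ be the constant tangent space of the affine factor. Each $\gamma_i$ is invariant under reflection in its calibrated planes \cite[Section 2.3]{KM}. By Lemma~\ref{lem:parity}, one of the forms $\pm\vol_{T_0}\wedge\gamma_1\wedge\dots\wedge\gamma_r$ satisfies Theorem~\ref{thm:equiv}(a). The spinorial calibration from Theorem~\ref{thm:equiv}(d) is $\nb$-parallel by \eqref{eq:forms}, so it is constant.
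\end{proof}

There is also a converse that assumes no calibration and no holonomy condition. Call $L\subset\R^n$ \emph{irreducible} if no proper nonzero subspace of $\R^n$ is invariant under the reflections in all of its tangent planes.

\begin{cor}
Let $L\subset\R^n$ be minimal and irreducible. If its Gauss image lies in a totally geodesic submanifold of positive codimension in the Grassmannian, then $L$ is complex, special Lagrangian, associative, coassociative, or Cayley, up to orientation.
\end{cor}
\begin{proof}
Irreducibility forces $E=E_1$ in Proposition~\ref{prop:minimal}. The Gauss map has differential $B$, and pulls back the Levi-Civita connection of the Grassmannian to $\nh$ on $TL\otimes NL$. The tangent spaces of the totally geodesic submanifold therefore give a $\nh$-parallel bundle $\fm\subsetneq TL\otimes NL$ of Lie triple systems containing the values of $B$. Hence $\fb\subset\fm\oplus[\fm,\fm]\neq\so(n)$, and $E_1$ is not generic.
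\end{proof}

\begin{rmk}
Questions 3.18 and 3.20 of \cite{KM} ask when an infinitesimally calibrated submanifold is calibrated. We read their holonomy condition as saying that $\nh$ preserves the given $\mathrm H$-structure. By \eqref{eq:forms}, the defining forms are then $\nb$-parallel along $L$. They extend to parallel forms on a connected $M$ exactly when the holonomy group of $M$ fixes them at one point. In $\R^n$ this always holds, with no completeness or stability assumption.

In general, completeness and stability do not suffice. A totally geodesic hyperbolic plane in hyperbolic $4$-space is complete, stable, and infinitesimally complex, but the ambient space has no nonzero parallel $2$-form.
\end{rmk}

\section{Calibrations with no compliancy assumption}\label{sec:sharp}

We now ask what survives for an arbitrary parallel calibration.

\subsection{The dimensions in which no hypothesis is needed}

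\begin{prop}\label{prop:range}
Fix $0<k<n$. The identities $\nh\alpha=0$ and $B_u\diamond\alpha=0$ hold for every parallel calibration $k$-form on every $n$-manifold, along every calibrated submanifold, if and only if $\min(k,n-k)\le2$ or $(k,n)=(3,6)$.
\end{prop}
\begin{proof}
If $\min(k,n-k)\le2$, then $\phi^*\alpha=\alpha$ and Lemma~\ref{lem:parity} applies.

Let $(k,n)=(3,6)$, and let $U\subset L$ be the open set where $\alpha^{0,3}\ne0$. We claim that $B=0$ on $U$. Otherwise, choose $x\in U$, a vector $u\in T_xL$, and orthonormal bases with $A_ue_i=\lambda_i\nu_i$, where $e_1,e_2,e_3$ is oriented, $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, and $\lambda_1>0$. Put
\[
h(t)=\alpha_x\Big(\bigwedge_{i=1}^3\big(\cos(\lambda_it)\,e_i+\sin(\lambda_it)\,\nu_i\big)\Big)\le1.
\]
The function $\alpha_x$ on the Grassmannian equals its maximum $1$ along a Gauss curve with velocity $B_u$. Hence $h'(0)=h''(0)=0$, and then $h\le1$ forces
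\[
0=h'''(0)=6\lambda_1\lambda_2\lambda_3\,\alpha(\nu_1,\nu_2,\nu_3).
\]
Thus $\lambda_3=0$. Now $0=h''(0)=-\lambda_1^2-\lambda_2^2+2\lambda_1\lambda_2\,\alpha(\nu_1,\nu_2,e_3)$ forces $\alpha(\nu_1,\nu_2,e_3)=1$. The first cousin principle for this plane gives $\alpha(\nu_1,\nu_2,\nu_3)=0$, a contradiction.

So $\nh\alpha=0$ on $U$, and $|\alpha^{0,3}|$ is locally constant there. By connectedness, either $U=L$ and $B=0$, or $U$ is empty and $\phi^*\alpha=\alpha$. The identities hold in both cases.

For the remaining dimensions, take coordinates $(t,z_1,z_2,s_1,s_2)$ on $\R\oplus\C^2\oplus\R^2$. Let $\omega$ be the K\"ahler form of $\C^2$, and put
\[
\alpha=dt\wedge\omega+d(\operatorname{Re}z_1)\wedge ds_1\wedge ds_2.
\]
On any $3$-plane, diagonalize $ds_1^2+ds_2^2$, with eigenvalues $\sin^2\theta_1,\sin^2\theta_2,0$ and $\theta_i\in[0,\pi/2]$. This gives $|\alpha|\le\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2\le1$. So $\alpha$ is a calibration.

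For a non-planar complex curve $\Sigma\subset\C^2$, the form $\alpha$ calibrates $\R\times\Sigma$, and $\star\alpha$ calibrates $\Sigma\times\R^2$ with a suitable orientation. In both cases some $B_u$ is a nonzero element of $\su(2)$. Such an element annihilates $dt\wedge\omega$ and is invertible on $\C^2$, so it annihilates neither $\alpha$ nor $\star\alpha$. This handles $(k,n-k)=(3,4)$ and $(4,3)$. Adding flat tangent and normal factors gives all the remaining cases.
\end{proof}

\subsection{A calibrated cone with generic extrinsic algebra}

The submanifolds in the preceding examples are classical, so a different calibration repairs the identities. We now show that this is not always possible.

Write $\C^7=\R^7\oplus\R^7$, with projections $\pi_1,\pi_2$ and K\"ahler form $\omega$. Let $\psi=\pm\star\varphi$ be the coassociative form on $\R^7$, with a sign to be chosen below. For $0<\lambda<1$, put $a=(1+\lambda^2)/2$ and
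\begin{equation}\label{eq:alpha}
\alpha_\lambda=a\,\frac{\omega^2}{2}+4a(1-a)\,\pi_1^*\psi .
\end{equation}

\begin{prop}\label{prop:newcal}
The form $\alpha_\lambda$ is a calibration. Its calibrated planes are
\[
W(\Pi,J)=\{(p,-\lambda Jp):p\in\Pi\},
\]
where $\Pi$ is $\psi$-calibrated and $J$ is an orthogonal complex structure on $\Pi$ inducing its orientation. The diagonal $\rG_2$ preserves $\alpha_\lambda$ and is transitive on these planes.
\end{prop}
\begin{proof}
Let $W$ be an oriented $4$-plane. In an orthonormal basis of $W$, let $g_1,g_2$ be the matrices of the pullbacks of the metric by $\pi_1,\pi_2$, so that $g_1+g_2=I$. Put $v=\sqrt{\det g_1}$ and $w=|\tfrac12\omega^2(W)|$. Then $v,w\le1$ and
\[
\alpha_\lambda(W)\le aw+4a(1-a)v.
\]
If $w=0$, the right side is at most $4a(1-a)<1$. If $w>4v$, it is at most $a+a(1-a)<1$.

Suppose that $0<w\le4v$, and set $\mu=\sqrt{w/(4v)}\in(0,1]$. The map $S_\mu(x,y)=(\mu x,y)$ multiplies $\omega$ by $\mu$. Wirtinger's inequality for $S_\mu W$ therefore gives $\mu^2w\le\det(\mu^2g_1+g_2)^{1/2}$. By Minkowski's determinant inequality,
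\[
1\ \ge\ \det\big((1-\mu^2)g_1\big)^{1/4}+\det(\mu^2g_1+g_2)^{1/4}\ \ge\ (1-\mu^2)\sqrt v+\mu\sqrt w\ =\ \frac{4v+w}{4\sqrt v}.
\]
Squaring, we obtain
\[
1\ \ge\ \frac{(4v+w)^2}{16v}\ =\ aw+4a(1-a)v+\frac{(w-4\lambda^2v)^2}{16v}\ \ge\ \alpha_\lambda(W).
\]

If $\alpha_\lambda(W)=1$, then $\mu=\lambda$, the plane $\Pi=\pi_1W$ is $\psi$-calibrated, and both inequalities are equalities. Equality in Wirtinger's inequality says that $S_\lambda W$ is complex, and it has its complex orientation because $\omega^2(W)>0$. So $W=W(\Pi,J)$ for a complex structure $J$ inducing the orientation of $\Pi$. Equality in Minkowski's inequality makes $g_2$ proportional to $g_1$. Thus $J$ is conformal, and hence orthogonal.

Conversely, these planes have $v=(1+\lambda^2)^{-2}$ and $w=4\lambda^2v$, which gives $\alpha_\lambda(W)=1$. Finally, $\rG_2$ is transitive on coassociative planes, and the stabilizer of $\Pi$ acts on it as the full group $\mathrm{SO}(\Pi)$. This proves transitivity.
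\end{proof}

Let $\mathrm{SO}(3)\subset\rG_2$ be the principal subgroup, which acts irreducibly on $\R^7$. Choose weight vectors $v_{-3},\dots,v_3$ in $\C^7$, so that $\bar v_j\in\C v_{-j}$. The set
\[
Z=\C^*\cdot\mathrm{SO}(3)\,v_3
\]
is the punctured cone over the rational normal sextic. It is a connected complex surface that spans $\C^7$. Define
\[
F(x,y)=(x,\lambda y),\qquad L_\lambda=F(Z)\subset\R^{14}.
\]
The real part of $Z$ is a known homogeneous coassociative cone; see Mashimo \cite{Ma}, and Fox \cite{Fo} for coassociative cones ruled by planes. Pairing a minimal K\"ahler submanifold with its conjugate is a standard device \cite{DG}. The point here is that the unequally weighted pair is still calibrated by a constant form.

\begin{thm}\label{thm:counter}
For a suitable sign of $\psi$, the cone $L_\lambda$ is calibrated by $\alpha_\lambda$, and its extrinsic algebra is $\so(14)$. In particular, no nonzero constant $4$-form is annihilated by all the $B_u$, and no constant weakly compliant calibration calibrates $L_\lambda$.
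\end{thm}
\begin{proof}
The tangent space to $Z$ at $v_3$ is $T=\langle v_3,v_2\rangle_\C$. By weights, it is null for the complex bilinear extension of the inner product. Hence $T=\{(p,-Jp):p\in\Pi\}$, where $J$ is an orthogonal complex structure on the real $4$-plane $\Pi$ with complexification $\langle v_{\pm2},v_{\pm3}\rangle_\C$.

The complexification of $\Pi^\perp$ is $\langle v_{-1},v_0,v_1\rangle_\C$. It is closed under the cross product, which is skew and adds weights. So $\Pi$ is coassociative. Choose the sign of $\psi$ so that it calibrates $\Pi$ with the orientation of $J$. Every tangent plane of $L_\lambda$ is an $\mathrm{SO}(3)$-translate of $F(T)=W(\Pi,J)$. Thus $L_\lambda$ is calibrated, and in particular minimal.

The second fundamental form of $Z$ at $v_3$ is complex bilinear. It vanishes when one argument is $v_3$, and sends $(v_2,v_2)$ to a nonzero multiple of $v_1$. The kernel of a second fundamental form is an affine invariant. Hence, for $L_\lambda$,
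\begin{equation}\label{eq:kernel}
\ker A=F(\C z)\qquad\text{at the point }Fz.
\end{equation}

Apply Proposition~\ref{prop:minimal}. The constant space $T_0$ lies in all the planes \eqref{eq:kernel}, and the constant space $N_0$ is orthogonal to all of them. These planes have zero intersection and span $\R^{14}$, so $E_0=0$.

Suppose $r\ge2$. By real analyticity, $A_1$ and $A_2$ are both nonzero at some point. The kernel of a nonzero traceless symmetric form has codimension at least two. So $\ker A=0$ at that point, contrary to \eqref{eq:kernel}. Thus $r=1$.

By Table~\ref{tab}, either $\fb=\so(14)$, or $\fb=\su(7)$ and $L_\lambda$ is complex for a constant orthogonal complex structure $J'$. In the second case $J'$ preserves $\ker A$. Since $z\in Z$ is null, $Fz$ and $F(iz)$ are orthogonal and of equal length. Hence $J'Fz=\pm F(iz)$, with a constant sign because $Z$ is connected. As $Z$ spans $\C^7$ over $\R$, this identity holds for every $z\in\C^7$. It gives $J'(x,0)=\pm(0,\lambda x)$, which contradicts orthogonality because $\lambda<1$. So $\fb=\so(14)$.

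A constant form annihilated by all the $B_u$ is annihilated by $\fb$, so it vanishes if its degree is $4$. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

The calibration $\alpha_\lambda$ is parallel, and its stabilizer is transitive on its calibrated planes. So compliancy cannot be deleted from \cite[Theorem 3.5]{KM}, even if one is allowed to change the calibration.

Adding flat factors to $L_\lambda$ gives non-classical calibrated submanifolds whenever $k\ge4$ and $n-k\ge10$. By Proposition~\ref{prop:range} and Theorem~\ref{thm:equiv}, there are none when $\min(k,n-k)\le2$ or $(k,n)=(3,6)$. We have not determined the least dimension and codimension in which they exist.

\begin{quest}
Is every $3$-dimensional submanifold calibrated by a parallel calibration classical? What is the least codimension of a non-classical submanifold calibrated by a parallel calibration?
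\end{quest}

\end{document}
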